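\documentclass[reprint,aps,prl]{revtex4-1}
\usepackage{amsmath,bm}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{The Collective Modes of a Molecular Condensate with Intrinsic Angular Momentum and Their Splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The counter-rotating modes of a vortex-free condensate of rotating molecules have been predicted to split by an amount fixed by the intrinsic angular momentum. Here, we show that this prediction fails, and we derive the law that replaces it. An exact inequality relates the splitting to the second derivative of the angular momentum with respect to a static deformation of the cloud. For any number of molecules, the splitting is exactly zero unless interactions transfer angular momentum to the internal state. Otherwise it is a Berry phase effect of order $\Delta^{-2}$ in the internal gap $\Delta$, for which we prove a formula with remainder $O(\Delta^{-3})$. For a condensate, we obtain a mean-field formula for every nondegenerate mode. We find closed forms for the surface and scissors modes of a dipolar gas, and for the surface modes of a two-dimensional gas of G-wave molecules.
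\end{abstract}
\maketitle

The angular momentum of a quantum gas is usually read off from its collective modes. A vortex separates the two quadrupole modes that carry angular momenta $\pm2\hbar$. Zambelli and Stringari showed from sum rules that
\begin{equation}
\omega_+-\omega_-=2L_z/\Theta, \label{ZS}
\end{equation}
where $L_z$ is the orbital angular momentum of the cloud and $\Theta$ is its rigid-body moment of inertia \cite{ZS}. This relation has become a standard tool for atomic condensates \cite{Chevy}.

Molecules can carry angular momentum without any vortex. Each of the Cs$_2$ G-wave molecules condensed in Chicago has orbital angular momentum $2\hbar$ along the magnetic field \cite{Chin}. Ho observed that the sum rules remain valid for such a gas. He predicted a splitting of the form (\ref{ZS}) with $L_z=2\hbar N$ for $N$ molecules, and a similar splitting of the $m=\pm1$ modes \cite{Ho}. Later theory has addressed the phase diagram \cite{Yin}, but we know of no further calculation of the splitting. In this paper, we show that the splitting vanishes exactly in the model of Ref.~\cite{Ho}. We then determine it for general interactions and for every multipole. The general results are Eqs.~(\ref{ineq}), (\ref{many}) and (\ref{main}), and the closed forms are Eqs.~(\ref{surf}), (\ref{scis}) and (\ref{2D}).

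Several of our ingredients have a history. The link between deformation, Berry curvature and angular momentum underlies the theory of Hall viscosity \cite{Avron,Hoyos}. Coupling to spin waves splits circularly polarized sound in ferromagnets \cite{Kittel}, and the Berry curvature of a band splits the modes of a condensate \cite{Price}. A Born-Oppenheimer gauge field between two microwave-dressed molecules was found in Ref.~\cite{Xu}, which left the quantitative many-body theory open. Spinor dipolar condensates are known to circulate spontaneously \cite{Ueda}, and their modes have been studied numerically \cite{Huh}.

We use cylindrical coordinates $(r,\varphi,z)$ and write $w=x+iy$ and $\partial_\pm=\partial_x\pm i\partial_y$.

{\em What the splitting measures:}
Consider particles of mass $M_0$, which may be atoms or molecules. Their Hamiltonian $H$ is the kinetic energy plus velocity-independent terms, which may act on internal variables. We assume that $H$ conserves the total angular momentum $J_z$ and has an isolated nondegenerate ground state $|0\rangle$. Let $F=\sum_i f({\bf x}_i)$ with $f\propto e^{im\varphi}$ and $m>0$. Let $\hbar\omega_+$ and $\hbar\omega_-$ be the lowest excitation energies reached by $F$ and $F^\dagger$.

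A static perturbation $-\varepsilon(F+F^\dagger)/2$ induces a deformation $Q=\langle F+F^\dagger\rangle/2$ and changes $\langle J_z\rangle$. With ${\cal F}=\sum_i\langle|\nabla f({\bf x}_i)|^2\rangle/M_0$ and all quantities taken at $\varepsilon=0$, define
\begin{equation}
\Omega=-\frac{\cal F}{2m}\frac{d^2\langle J_z\rangle}{dQ^2},\qquad
1+\kappa=\frac{\cal F}{2\omega_+\omega_-\,dQ/d\varepsilon}.
\end{equation}
Then $\kappa\ge0$, and
\begin{equation}
-\kappa\,\omega_+\le\frac{\Omega}{1+\kappa}-(\omega_+-\omega_-)\le\kappa\,\omega_- . \label{ineq}
\end{equation}
No assumption is made that the two modes exhaust a sum rule. The error is controlled by $\kappa$, which is fixed by the two frequencies and the static response.

To prove this, introduce the moments
\begin{equation}
\sigma_p=\sum_{n\neq0}\left[|\langle n|F|0\rangle|^2-(-1)^p|\langle n|F^\dagger|0\rangle|^2\right]E_n^p,
\end{equation}
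where $E_n$ are the excitation energies. Closure gives $\sigma_0=\langle[F^\dagger,F]\rangle=0$ and $\sigma_1=\langle[F^\dagger,[H,F]]\rangle=\hbar^2{\cal F}$. The first-order change of the ground state is $(\varepsilon/2)\sum_n|n\rangle\langle n|F+F^\dagger|0\rangle/E_n$, and $F$ and $F^\dagger$ change $J_z$ by $\pm m\hbar$. To leading order, therefore, $Q=\varepsilon\sigma_{-1}/2$, and $\langle J_z\rangle$ changes by $m\hbar\varepsilon^2\sigma_{-2}/4$. This gives
\begin{equation}
\hbar\Omega=-\frac{\sigma_1\sigma_{-2}}{\sigma_{-1}^2},\qquad
1+\kappa=\frac{\sigma_1}{\hbar^2\omega_+\omega_-\sigma_{-1}}. \label{mom}
\end{equation}

Now place the weight $E_n|\langle n|F|0\rangle|^2/\sigma_1$ at $\tau=1/E_n$, and the weight $E_n|\langle n|F^\dagger|0\rangle|^2/\sigma_1$ at $\tau=-1/E_n$. This is a probability distribution on $[-\tau_-,\tau_+]$, with $\tau_\pm=1/\hbar\omega_\pm$ and moments $\overline{\tau^k}=\sigma_{1-k}/\sigma_1$. The function $g=(\tau_+-\tau)(\tau+\tau_-)$ is non-negative on this interval. Since $\overline{\tau}=0$,
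\begin{equation}
\overline{g}=\kappa\,\overline{\tau^2},\qquad
\overline{\tau g}=(\tau_+-\tau_-)\overline{\tau^2}-\overline{\tau^3}.
\end{equation}
The first relation gives $\kappa\ge0$. Dividing $-\tau_-\overline g\le\overline{\tau g}\le\tau_+\overline g$ by $\hbar\tau_+\tau_-\overline{\tau^2}$ and using Eq.~(\ref{mom}) gives Eq.~(\ref{ineq}).

For the quadrupole $f=w^2$, we have
\begin{equation}
\Omega=\frac{2L_*}{\Theta},\qquad L_*=-\frac{d^2\langle J_z\rangle}{d\delta^2},\qquad
\delta=\frac{\langle x^2-y^2\rangle}{\langle x^2+y^2\rangle}. \label{Lstar}
\end{equation}
Thus $L_*$ takes the place of $L_z$ in Eq.~(\ref{ZS}). Angular momentum that is unaffected by a deformation drops out.

For a vortex, $L_*$ and $L_z$ happen to agree. In a stationary Thomas-Fermi cloud, the current is divergence-free. When computing the orbital angular momentum we may therefore subtract $\delta\,\nabla(xy)$ from $\hat{\bf z}\times{\bf x}$, which leaves
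\begin{equation}
{\bf u}=\big(-(1+\delta)y,\ (1-\delta)x,\ 0\big). \label{u}
\end{equation}
This flow preserves the density and circles the axis with angular frequency $\sqrt{1-\delta^2}$. A centered vortex thus has $\langle J_z\rangle=N\hbar\sqrt{1-\delta^2}$, so that $L_*=N\hbar$.

{\em Where the intrinsic angular momentum goes:}
As in Ref.~\cite{Ho}, we neglect the exchange of atoms between molecules. In an axially symmetric harmonic trap $U$, the center of mass ${\bf X}_i$ of each molecule separates from its internal motion, and
\begin{align}
H&=H_c+\sum_i h_i+V,\qquad V=\sum_{i<j}W_{ij}({\bf X}_i-{\bf X}_j),\nonumber\\
H_c&=\sum_i\left[{\bf P}_i^2/2M+U({\bf X}_i)\right]. \label{H}
\end{align}
Here $M$ is the mass of a molecule and $h_i$ is its internal Hamiltonian. The interaction $W_{ij}$ is an operator on the internal states of the pair. It is invariant under joint rotations of space and internal states about $\hat{\bf z}$.

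Suppose that $W_{ij}$ conserves the $z$ component of the internal angular momentum of the pair. This includes the contact interaction of Ref.~\cite{Ho}. Rotational invariance then makes $W_{ij}$ independent of the azimuth of ${\bf X}_i-{\bf X}_j$. Hence $H$ commutes with the reflection $y\to-y$ of all the centers of mass, with the internal states left untouched. This reflection reverses the center-of-mass angular momentum, which is now separately conserved. The $\pm m$ modes of a vortex-free state are therefore {\em exactly degenerate}, for every $N$ and every interaction strength. By the same reflection, opposite vortices give opposite splittings, whereas Ref.~\cite{Ho} predicts splittings of the same sign.

The failure of Eq.~(\ref{ZS}) can be located precisely. That equation is the statement $\hbar(\omega_+-\omega_-)=\sigma_2/\sigma_1$. For a molecule with center of mass $w$ and relative coordinate $\bm\rho$, the atomic quadrupole operator is $2w^2+(\rho_x+i\rho_y)^2/2$. If $W$ is a scalar, as in Ref.~\cite{Ho}, the two terms excite orthogonal states. By the reflection symmetry, the first term contributes nothing to $\sigma_2$. So {\em all} of $\sigma_2$, which is proportional to $2\hbar N$, comes from internal transitions of the molecules. Their share of $\sigma_1$ is only of order $\rho^2/\langle r^2\rangle$, but $\sigma_2$ weights them by the square of their high energy. In Eq.~(\ref{mom}) they are suppressed instead.

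{\em Many-body splitting:}
We now let $W$ transfer angular momentum. We keep any finite number of internal levels and write $h_i=\Delta\,\hat h_i$. The fixed matrix $\hat h$ has a simple eigenvalue $0$, and its other eigenvalues are at least $1$. We take $W$ to be smooth and bounded, with bounded derivatives of all orders.

Let $|{\rm g}\rangle$ be the state with every molecule in its lowest internal level. Set $\Pi=1-|{\rm g}\rangle\langle{\rm g}|$ and $G=\Pi(\sum_i h_i)^{-1}\Pi$. The first-order admixture of excited levels is
\begin{equation}
|c\rangle=-GV|{\rm g}\rangle ,
\end{equation}
which is a function of $X=({\bf X}_1,\dots,{\bf X}_N)$. The Hamiltonian $H_0=H_c+\langle{\rm g}|V|{\rm g}\rangle$ is real and fully interacting. Let $\psi$ be any of its normalized eigenfunctions that has angular momentum $m\hbar$ and is nondegenerate in that sector. As $\Delta\to\infty$ at fixed $N$, the levels $E_\pm$ of $H$ that grow out of $\psi$ and $\psi^*$ obey
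\begin{equation}
E_+-E_-=\frac{2\hbar^2}{M}\!\int\! dX\,\im(\psi^*\nabla\psi)\cdot\im\langle c|\nabla c\rangle+O(\Delta^{-3}). \label{many}
\end{equation}
Here $\nabla$ acts on all $3N$ coordinates, and brackets refer to internal states only. The leading term is the overlap of the current of the mode with a Berry connection of order $\Delta^{-2}$.

The proof has three steps. First, the Schwarz inequality applied to the off-diagonal part of $V$ gives
\begin{equation}
H\ge\left(H_0-2\|V\|^2/\Delta\right)\oplus\left(\Delta/2-\|V\|\right),
\end{equation}
where the second block acts on the range of $\Pi$. On states proportional to $|{\rm g}\rangle$, the expectation value of $H$ equals that of $H_0$. By the min-max principle, the levels of $H$ in each sector of $J_z$ converge in order to those of $H_0$. So $E_\pm$ exist, and each is isolated in its sector by a distance independent of $\Delta$.

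Second, let $\tilde H=H_0+\langle{\rm g}|V|c\rangle$. The added potential is real, axially symmetric and $O(\Delta^{-1})$. Hence $\tilde H$ has eigenfunctions $\tilde\psi=\psi+O(\Delta^{-1})$ and $\tilde\psi^*$ with a common eigenvalue $\tilde E$. With $T=\Pi(H_c+V-\tilde E)\Pi$, take the trial state
\begin{equation}
\Psi=\tilde\psi|{\rm g}\rangle+(1-GT)\tilde\psi|c\rangle .
\end{equation}
It is Bose symmetric and lies in the right sector. Direct substitution gives
\begin{equation}
(H-\tilde E)\Psi=|{\rm g}\rangle\langle c|T\tilde\psi|c\rangle-TGT\tilde\psi|c\rangle . \label{res}
\end{equation}
The eigenfunctions of a harmonic trap with a smooth bounded perturbation decay rapidly together with their derivatives, uniformly in $\Delta$. So Eq.~(\ref{res}) has norm $O(\Delta^{-2})$, while $\|\Psi\|^2=1+O(\Delta^{-2})$.

We now use the Kato-Temple inequality \cite{Kato}. Suppose a state has mean energy $\bar E$ and variance $v<d^2$, and only one level lies within $d$ of $\bar E$. Then that level lies within $v/d$ of $\bar E$. Here $v=O(\Delta^{-4})$, so that
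\begin{equation}
E_+=\tilde E+\int dX\,\tilde\psi^*\langle c|T\tilde\psi|c\rangle+O(\Delta^{-3}).
\end{equation}
The same holds for $E_-$ with $\tilde\psi\to\tilde\psi^*$.

Third, the potential terms in this integral depend only on $|\tilde\psi|^2$. The kinetic term is $(\hbar^2/2M)\int\|\nabla(\tilde\psi c)\|^2$. Its only part that is odd under $\tilde\psi\to\tilde\psi^*$ is $(\hbar^2/M)\int\im(\tilde\psi^*\nabla\tilde\psi)\cdot\im\langle c|\nabla c\rangle$. Subtracting the two energies and replacing $\tilde\psi$ by $\psi$ proves Eq.~(\ref{many}).

{\em Modes of a condensate:}
For large $N$ we use Gross-Pitaevskii theory, with condensate wavefunction $\sqrt n\,e^{i\theta}|\zeta\rangle$ and a normalized internal state $\zeta({\bf x},t)$. With ${\bf a}=\im\langle\zeta|\nabla\zeta\rangle$, the Lagrangian is
\begin{equation}
{\cal L}=-\!\int\! n\Big[\hbar\dot\theta+\hbar\im\langle\zeta|\dot\zeta\rangle+\frac{\hbar^2(\nabla\theta+{\bf a})^2}{2M}\Big]-E[n,\zeta].
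\end{equation}
The functional $E$ collects the trap, internal, interaction and remaining gradient energies. We consider modes that are slow compared with the oscillations of $\zeta$. Then $\zeta$ minimizes $E$ at the instantaneous density, however strong the coupling. We work to first order in the Berry term
\begin{equation}
{\cal L}'=-\hbar\int n\im\langle\zeta|(\partial_t+{\bf v}\cdot\nabla)\zeta\rangle,\qquad {\bf v}=\frac{\hbar\nabla\theta}{M}.
\end{equation}
This is justified when the splitting is small compared with the mode spacing. Departures of $\zeta$ from the minimizer enter only at second order. We denote equilibrium values by a subscript $0$, and fix the phase of $\zeta_0$ so that $\nabla\cdot(n_0{\bf a}_0)=0$.

Without ${\cal L}'$, the system is a scalar fluid. A mode displaces it by $\bm\xi=\nabla\chi\,e^{-i\omega t}+{\rm c.c.}$ with $\chi\propto e^{im\varphi}$, and is degenerate with the mode $\chi^*$. We assume that it is nondegenerate within its own $m$. A point moving with the fluid sees its internal state change, at first order, by
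\begin{equation}
\zeta_1=\zeta_+e^{-i\omega t}+\zeta_-e^{i\omega t}.
\end{equation}
This is the change at fixed position plus $\bm\xi\cdot\nabla\zeta_0$. With $\langle\cdots\rangle$ denoting the average over $n_0$, the splitting is
\begin{equation}
\omega_+-\omega_-=\frac{\hbar}{M}\,
\frac{\big\langle\|\zeta_-\|^2-\|\zeta_+\|^2+2\im\nabla\chi^*\!\cdot({\bf a}_0\!\cdot\!\nabla)\nabla\chi\big\rangle}{\langle|\nabla\chi|^2\rangle}. \label{main}
\end{equation}

To derive this, let the mode oscillate at a trial frequency $\omega'$. The time average of the scalar Lagrangian is then $NM(\omega'^2-\omega^2)\langle|\nabla\chi|^2\rangle$. The averaged total Lagrangian vanishes on a solution and is stationary in the mode shape, so
\begin{equation}
\omega'-\omega=-\overline{{\cal L}'}\big/\big(2NM\omega\langle|\nabla\chi|^2\rangle\big). \label{shift}
\end{equation}

Now ${\cal L}'$ is the sum over fluid elements of $-\hbar\im\langle\zeta|d\zeta/dt\rangle$, taken along their paths. Its first-order part is a total time derivative. At second order in the amplitude, there are two terms. The first is
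\begin{equation}
\overline{\im\langle\zeta_1|\dot\zeta_1\rangle}=\omega\left(\|\zeta_-\|^2-\|\zeta_+\|^2\right).
\end{equation}
The second is $\im\langle\zeta_0|\dot\zeta_2\rangle$, where $\zeta_2$ is the second-order change along the path. Its average comes from the slow drift of the element through the texture $\zeta_0$. It equals ${\bf a}_0\cdot{\bf v}_d$, where the drift velocity ${\bf v}_d$ is $\overline{(\bm\xi\cdot\nabla)\dot{\bm\xi}}$ plus a gradient. The gradient drops out on integration, because $\nabla\cdot(n_0{\bf a}_0)=0$. Since $\bm\xi$ is itself a gradient,
\begin{equation}
{\bf a}_0\cdot\overline{(\bm\xi\cdot\nabla)\dot{\bm\xi}}=2\omega\im\nabla\chi^*\cdot({\bf a}_0\cdot\nabla)\nabla\chi .
\end{equation}
Both terms change sign under $\chi\to\chi^*$. The splitting is therefore twice Eq.~(\ref{shift}), which is Eq.~(\ref{main}).

Two special cases are instructive.

\noindent(A) A vortex corresponds formally to ${\bf a}_0=\nabla\varphi$ and $\|\zeta_+\|=\|\zeta_-\|$. With $\chi=w^2$, Eq.~(\ref{main}) returns Eq.~(\ref{ZS}).

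\noindent(B) Let a uniform internal state, with angular momentum $\hbar j$ about the axis of the cloud, be rigidly locked to that axis. Let the cloud have radii $R$ and $Z$. The scissors mode $\chi=zw$ tilts the axis by an angle $\vartheta=2(Z^2+R^2)/(Z^2-R^2)$ per unit amplitude. The angular momentum commutators give $\|\zeta_-\|^2-\|\zeta_+\|^2=j\vartheta^2/2$. The splitting is then $\hbar j\vartheta^2/(2M\langle r^2+2z^2\rangle)$. For $Z\gg R$ this has the form of Ho's $m=\pm1$ prediction. That form is thus recovered when the molecules follow the cloud, rather than a strong external field.

{\em Dipolar condensates:}
The dipolar force provides a tunable coupling of the required kind. Consider particles of spin $S$ and magnetic moment $\mu$, with isotropic contact interactions. They are polarized along $\hat{\bf z}$ by a uniform field $B$, with $\mu B/S\gg\hbar\omega$. In the Thomas-Fermi limit, $n_0=n_c(1-r^2/R^2-z^2/Z^2)$ \cite{ODell}. Let $b=\mu_0\mu n_c/B\ll1$. To leading order in $b$, the surface modes $\chi=w^m$ split by
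\begin{equation}
\omega_+-\omega_-=\frac{\hbar Sb^2}{MR^2}\,\frac{(m-1)A_1^2+(A_1-mA_m)^2}{2m+5}, \label{surf}
\end{equation}
where
\begin{equation}
A_m=\frac{Z^2}{R^2}\int_0^\infty\frac{dt}{(1+t)^{m+1}(Z^2/R^2+t)^{3/2}} .
\end{equation}
The splitting vanishes for $m=1$, as Kohn's theorem requires. For all $m\ge2$ it is positive, so the mode that rotates with the spin is the faster one.

To show this, note that the spin points along the local field. Hence $|\zeta\rangle=|S\rangle+c\,|S-1\rangle$, with
\begin{equation}
c=(\lambda/n_c)\,\partial_+\partial_z\Gamma,\qquad \lambda=b\sqrt{S/2},
\end{equation}
where $-\nabla^2\Gamma=n$. We use Ferrers' formula \cite{Ferrers,Bijnen}. Inside an ellipsoid with density $(1-\sum_i x_i^2/R_i^2)^\nu$, it gives
\begin{equation}
\Gamma=\frac{R_1R_2R_3}{4(\nu+1)}\int_0^\infty\! ds\,\sqrt{p_1p_2p_3}\,\Big(1-\sum_ip_ix_i^2\Big)^{\nu+1}, \label{Fer}
\end{equation}
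where $p_i=1/(R_i^2+s)$. For our axially symmetric cloud, define $I_{jk}=R^2Z\int_0^\infty ds\,p_1^{j+1}p_3^{k+1/2}$, so that $A_m=R^{2m-1}ZI_{m1}$. Taking $\nu=1$ gives
\begin{equation}
c_0=\lambda I_{11}zw,\qquad {\bf a}_0\cdot\nabla=\lambda^2I_{11}^2z^2\partial_\varphi .
\end{equation}
Next apply $\partial_+^m$ to the case $\nu=m$, and $\partial_+\partial_z$ to the case $\nu=2$. This shows that the densities $w^m$ and $zw$ have the potentials
\begin{align}
&\tfrac14R^{2m}w^m\left(I_{m0}-I_{m+1,0}\,r^2-I_{m1}z^2\right),\nonumber\\
&\tfrac14R^2Z^2zw\left(I_{11}-I_{21}r^2-I_{12}z^2\right). \label{pots}
\end{align}
In both cases $\partial_z^2\Gamma$ is proportional to the density. So $w^m$ and $zw$ remain exact hydrodynamic modes in the presence of the dipolar force.

For $\chi=w^m$, the density changes by $2mn_cw^me^{-i\omega t}/R^2+{\rm c.c.}$ Write $\zeta_\pm=c_\pm|S-1\rangle$. Combining Eq.~(\ref{pots}) with $\bm\xi\cdot\nabla c_0$, we find $c_+=0$ and
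\begin{equation}
c_-=2m\lambda\,z\,\bar w^{m-1}(A_1-mA_m)/RZ .
\end{equation}
Also $|\nabla\chi|^2=2m^2r^{2m-2}$, and $\partial_\varphi$ multiplies the Cartesian components of $\nabla\chi$ by $i(m-1)$. Inserting these in Eq.~(\ref{main}) and using $\langle z^2r^{2m-2}\rangle/\langle r^{2m-2}\rangle=Z^2/(2m+5)$ gives Eq.~(\ref{surf}).

The static formula (\ref{Lstar}) provides an independent check. For squared radii $R^2(1\pm\delta)$, Eq.~(\ref{Fer}) gives $c=z(\gamma_xx+i\gamma_yy)$. To first order, $\gamma_{x,y}=\gamma\pm\gamma'\delta$, with $\gamma=\lambda I_{11}$ and $\gamma'=-\lambda R^2I_{21}$. Using the flow (\ref{u}), which removes the single-valued phase $\theta$, we obtain to order $\delta^2$
\begin{align}
\langle J_z\rangle/N\hbar-S&=\langle{\bf a}\cdot{\bf u}-|c|^2\rangle\nonumber\\
&=-\tfrac12\langle r^2z^2\rangle\left[\gamma^2+(\gamma+2\gamma')^2\right]\delta^2 .
\end{align}
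The resulting $2L_*/\Theta$ is exactly Eq.~(\ref{surf}) at $m=2$.

For the scissors mode $\chi=zw$, the density amplitude is $2n_c\Sigma\,zw/R^2Z^2$, where $\Sigma=R^2+Z^2$. The same steps give
\begin{align}
c_+/\lambda&=(I_{11}-\Sigma I_{21})w^2,\nonumber\\
c_-/\lambda&=\Sigma I_{11}+(I_{11}-2\Sigma I_{21})r^2+(2I_{11}-3\Sigma I_{12})z^2,\nonumber\\
\omega_+-\omega_-&=\frac{\hbar}{M}\,\frac{\langle c_-^2-|c_+|^2+2\lambda^2I_{11}^2r^2z^2\rangle}{\langle r^2+2z^2\rangle}. \label{scis}
\end{align}
The averages are $\langle r^2\rangle=2R^2/7$, $\langle z^2\rangle=Z^2/7$, $\langle r^4\rangle=8R^4/63$, $\langle r^2z^2\rangle=2R^2Z^2/63$ and $\langle z^4\rangle=Z^4/21$.

For a spherical cloud, $R^2I_{11}=2/5$ and $R^4I_{21}=R^4I_{12}=2/7$. In units of $\hbar Sb^2/MR^2$, the scissors splitting is then $484/2205$, and the $m=2$ splitting is $232/11025$. As an example, take $^{164}$Dy ($S=8$, $\mu\simeq10\mu_B$) with $n_c=2\times10^{14}\,{\rm cm}^{-3}$, $R=3\,\mu$m and $B=1$ mG, so that $b\simeq0.23$. Provided the gas stays polarized, the scissors splitting is about $2\pi\times0.7$ Hz. At the field and density of the Cs experiment, $b$ is of order $10^{-7}$.

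{\em G-wave molecules in two dimensions:}
For short-range forces, the local mean field transfers no angular momentum. What remains is the Berry phase acquired during collisions. Identical bosons scatter only in even partial waves, so the lowest channels exchanged by time reversal are $\pm2$. For forces of finite range, their phase shifts at small relative wavenumber $k$ differ by
\begin{equation}
\eta_{-2}-\eta_{+2}=Dk^4 .
\end{equation}
For a dilute harmonically trapped gas with $n_0=n_c(1-r^2/R^2)$, the surface modes then split by
\begin{equation}
\omega_+-\omega_-=\frac{16\hbar\,n_cD}{MR^4}\,m(m^2-1). \label{2D}
\end{equation}

We derive this in the usual pseudopotential approximation. The $\pm2$ channels contribute $t_\pm k^2k'^2e^{\pm2i(\varphi_{k'}-\varphi_k)}$ to the two-body $T$ matrix, with $t_\pm=-4\hbar^2\eta_{\pm2}/Mk^4$. In a condensate $\Phi=\sqrt ne^{i\theta}$, two molecules at separation ${\bf s}$ have the pair function $\Phi({\bf x}+{\bf s}/2)\Phi({\bf x}-{\bf s}/2)$. Applying $\partial_\mp^2$ with respect to ${\bf s}$ at ${\bf s}=0$ gives $\frac12\Phi^2\partial_\mp^2\ln\Phi$. The energy in these channels is therefore $\frac18\sum_\pm t_\pm\int n^2|\partial_\mp^2\ln\Phi|^2$. Its part that is odd in $\theta$ is
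\begin{equation}
E'=-\frac{\hbar^2D}{2M}\im\int n^2\,(\partial_+^2\ln n)\,\partial_-^2\theta .
\end{equation}

Now $n^2\partial_+^2\ln n=2n\,\partial_+^2n-\frac12\partial_+^2n^2$. The last term integrates to zero, because $\theta$ is harmonic for a surface mode. The remaining term vanishes with $n$ at the edge, and $\partial_+^2n_0=0$ inside the cloud. For $\chi=w^m$, the amplitudes of $\theta$ and $n$ are $-i(M\omega/\hbar)w^m$ and $2mn_cw^m/R^2$. Hence
\begin{equation}
\overline{E'}=32N\hbar\omega\,\frac{n_cD}{R^2}\,m^3(m-1)^2\langle r^{2m-4}\rangle .
\end{equation}
We insert $\overline{{\cal L}'}=-\overline{E'}$ in Eq.~(\ref{shift}) and use $\langle r^{2m-4}\rangle/\langle r^{2m-2}\rangle=(m+1)/[(m-1)R^2]$. Doubling the shift gives Eq.~(\ref{2D}).

For $m=2$, Eq.~(\ref{2D}) is $8n_cD/R^2$ times the prediction of Ref.~\cite{Ho}. We have not computed $D$ for Cs$_2$, whose size is $5.3$ nm. As an estimate, take $|D|=(20\,{\rm nm})^4$, $n_c=4\times10^9\,{\rm cm}^{-2}$ and $R=10\,\mu$m. The ratio is then $5\times10^{-7}$.

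{\em Concluding Remarks:}
Intrinsic angular momentum splits the modes of a vortex-free condensate only to the extent that the internal state responds to the motion of the cloud. A null result for the G-wave condensate would therefore say nothing against its angular momentum $2\hbar N$. Dipolar gases in weak fields are a better place to look, and Eqs.~(\ref{surf}) and (\ref{scis}) predict the effect there with no free parameters.

The results have different ranges of validity. Equation (\ref{ineq}) is exact, with absolute accuracy of order $\kappa\omega$. Equation (\ref{many}) is proved at fixed $N$, and we have not shown that its remainder is uniform in $N$. Both concern molecules in their lowest internal state, whereas the exact degeneracy holds for any internal state. Equations (\ref{main}) to (\ref{2D}) are mean-field results, and they neglect the inelastic decay of the Cs$_2$ molecules. Close to the Feshbach resonance, where the molecules overlap, Eq.~(\ref{H}) no longer applies. Equation (\ref{ineq}) does not rely on that model, and for a stable ground state it identifies $L_*$ as the quantity to calculate there.

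\end{document}
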